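\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cormain}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{clm}[lem]{Claim}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Cycles of prescribed length in subgraphs of (pseudo)random directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben-Eliezer, Krivelevich and Sudakov found, to first order, the proportion of the edges of a pseudorandom digraph that forces a directed cycle of at least a given linear length. We show that the same proportion forces cycles of all lengths from logarithmic upwards, we remove the restriction to linear lengths, and we determine the order of the error term. In particular, if $1/n\le p\le 1/2$ and $C\log n/\log(2np)\le \ell\le(1-\eps)n$, then with high probability the largest subgraph of $D(n,p)$ with no directed cycle of length $\ell$ has $p\cdot\ex(n,\vec C_\ell)+\Theta(n\sqrt{np})$ edges. For pseudorandom digraphs the optimal error term carries an extra logarithmic factor.
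\end{abstract}

\section{Introduction}

For a host graph $G$ and a graph $F$, let $\ex(G,F)$ be the largest number of edges in an $F$-free subgraph of $G$. When $G$ is complete this is the Tur\'an number $\ex(n,F)$. In general it measures the \emph{global resilience} of $G$ with respect to containing $F$, in the terminology of Sudakov and Vu~\cite{SV}. This paper concerns the case where $G$ is a random or pseudorandom digraph and $F$ is a directed cycle $\vec C_\ell$.

For undirected graphs, Woodall~\cite{W} determined how many edges force a cycle of length at least $\ell$. Dellamonica, Kohayakawa, Marciniszyn and Steger~\cite{DKMS} transferred his result to sparse pseudorandom graphs. Krivelevich, Kronenberg and Mond~\cite{KKM} treated cycles of one prescribed length, which may be as small as $O(\log n)$.

For the complete digraph, cycles of length at least $\ell$ were handled by Lewin~\cite{L}, and cycles of length exactly $\ell$ by H\"aggkvist and Thomassen~\cite{HT} and by Zhou and Li~\cite{ZL}. Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS} proved the directed counterpart of~\cite{DKMS}. The later work on resilience of random digraphs that we know of, such as~\cite{FNNPS,M}, concerns local resilience of Hamiltonicity. The three sparse results \cite{DKMS,KKM,BKS} determine the leading term only, and their error terms are governed by the regularity lemma.

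Here we strengthen the theorem of~\cite{BKS} to cycles of prescribed length, and we obtain an error term that is optimal up to a constant factor.

\subsection{The models}

Digraphs have no loops or parallel edges, but may have antiparallel edges. Paths and cycles are directed, and their length is their number of edges. We write $e(A,B)$ for the number of edges $ab$ with $a\in A$ and $b\in B$; the two sets may intersect.

In the random digraph $D(n,p)$, each ordered pair of distinct vertices is an edge independently with probability $p$. Following~\cite{BKS}, an $n$-vertex digraph is \emph{$(p,r)$-pseudorandom} if
\[
\big|e(A,B)-p|A||B|\big|\le r|A|\sqrt{pn}
\]
for all disjoint $A,B$ of equal size. It is \emph{upper $(p,r)$-pseudorandom} if only the upper bound on $e(A,B)$ is required. The definition in~\cite{BKS} also asks for exactly $pn^2$ edges. Our upper bounds do not need this, and our examples can be normalized to satisfy it. We write
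\[
\mu=r/\sqrt{pn}.
\]

\subsection{Our results}

Cut $[n]$ into consecutive intervals of $\ell-1$ vertices, the last possibly shorter. Let $\Gamma_\ell$ consist of all edges inside an interval and all edges from an earlier interval to a later one. This digraph has no cycle of length at least $\ell$, and $e(\Gamma_\ell)=\ex(n,\vec C_\ell)$ by~\cite{ZL}. It has $\frac12(1+f(\ell/n))n^2+O(n)$ edges, where
\[
f(x)=kx^2+(1-kx)^2,\qquad k=\lfloor 1/x\rfloor .
\]
In this notation the main result of~\cite{BKS} reads as follows.

\begin{thm}[\cite{BKS}]\label{thm:old}
Fix $0<\gamma<1/2$ and let $f(x)=2\gamma$. If $G$ is $(p,r)$-pseudorandom, $\mu$ is sufficiently small and $n$ is sufficiently large, then every subgraph with $(1/2+\gamma)e(G)$ edges has a cycle of length at least $(x-o(1))n$.
\end{thm}

We prove the next two theorems. In both, $C$ is an absolute constant.

\begin{thm}\label{thm:pseudo}
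Let $G$ be an upper $(p,r)$-pseudorandom digraph on $n$ vertices, with $r\ge1$ and $\mu\le1$. Let $2\le\ell\le n$ and $x=\ell/n$. Every subgraph of $G$ with more than
\[
\left(\frac{1+f(x)}2+C\mu\log\frac{2}{\max\{x,\mu\}}\right)pn^2
\]
edges contains a cycle of length at least $\ell$, and a cycle of every length $L$ with $C\log n\le L\le \ell$.
\end{thm}

\begin{thm}\label{thm:random}
Let $p\ge1/n$. With high probability, for all $2\le \ell\le n$, every subgraph of $D(n,p)$ with more than
\[
\frac{1+f(\ell/n)}2\,pn^2+Cn\sqrt{np}
\]
edges contains a cycle of length at least $\ell$, and a cycle of every length $L$ with $C\log n/\log(2np)\le L\le\ell$.
\end{thm}

When $np$ is large, the lower limit on $L$ in Theorem~\ref{thm:random} is optimal up to the constant. Indeed, if $L\le\log n/(2\log np)$, then the expected number of $L$-cycles is at most $\sqrt n$, so deleting $o(n)$ edges destroys them all.

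Since $f(x)\le x$, the theorems tell us how much pseudorandomness a surplus of $\gamma$ requires.

\begin{cormain}\label{cor:gamma}
There are absolute constants $c,C>0$ such that the following holds for all $0<\gamma<1/2$. Let $G$ be as in Theorem~\ref{thm:pseudo} with $\mu\le c\gamma/\log(1/\gamma)$, or let $G=D(n,p)$ with $np\ge C/\gamma^2$. Then (with high probability in the second case) every subgraph with $(1/2+\gamma)pn^2$ edges has cycles of all lengths between $C\log n$ and $\gamma n$.
\end{cormain}

Both error terms have the right order.

\begin{prop}\label{prop:lower}
There is an absolute constant $r_0$, and for each $0<\eps\le1/2$ there is $c>0$, such that the following holds. Let $n$ be large, $1/n\le p\le1/2$, $2\le\ell\le(1-\eps)n$ and $x=\ell/n$.
\begin{enumerate}
\item[(i)] With high probability $D(n,p)$ has a subgraph with at least $\frac{1+f(x)}2pn^2+cn\sqrt{np}$ edges and no cycle of length at least $\ell$.
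\item[(ii)] If $r\ge r_0$ and $\mu\le1/4$, then some $(p,r)$-pseudorandom digraph has a subgraph with at least $\big(\frac{1+f(x)}2+c\mu\log\frac2{\max\{x,\mu\}}\big)pn^2$ edges and no cycle of length at least $\ell$.
\end{enumerate}
\end{prop}

Taking $\ell=2$ shows that, for small $\gamma$, neither hypothesis of Corollary~\ref{cor:gamma} can be weakened by more than a constant factor, even if we ask for just one cycle.

\paragraph{Our tools.}
We apply the sparse regularity lemma only with fixed parameters and only to locate structure, so it affects nothing but absolute constants. The sharp estimates come from cuts, and from a direct analysis of nearly complete sets.

Several ingredients are adapted from earlier work. Long paths are found by depth first search, as in~\cite{BKS}, and are closed to an exact length with expanding trees, as in~\cite{KKM}. Inserting a vertex into a longest cycle is the classical argument for the complete digraph. Lemma~\ref{lem:split} borrows from Fox, Keevash and Sudakov~\cite{FKS} the use of distance layers to trade backward edges against missing ones. The induction over overlapping sets in Lemma~\ref{lem:large} goes back to Mader~\cite{Ma}, and the dyadic count of forward edges is standard (see~\cite[Section 9.1]{AS}).

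\medskip
Section~\ref{sec:tools} states a common generalization of the two theorems and develops the embedding tools. Section~\ref{sec:proof} proves it, and Section~\ref{sec:lower} proves Proposition~\ref{prop:lower}. Logarithms are natural unless a base is shown.

\section{Sparse digraphs and paths of prescribed length}\label{sec:tools}

\subsection{The general setting}

Let $0<p\le1$. Call $\lambda:[1,n]\to[1,\infty)$ \emph{admissible} if $\lambda(x)$ is nondecreasing, $\lambda(x)/x$ is nonincreasing, and $\lambda(x)\ge\sqrt{px}$. A digraph is \emph{$(p,\lambda)$-sparse} if
\[
e(A,B)\le p|A||B|+x\lambda(x)\qquad\text{whenever } |A|,|B|\le x .
\]
Put $s=\lambda(n)/p$. When $s\le n$, put also
\[
\theta=\frac{\lambda(n)}{\lambda(s)},\qquad L_0=\frac{\log n}{\log(2\theta)}.
\]
Then $s\ge\sqrt n$ and $1\le\theta\le n/s\le \sqrt n$, so $1\le L_0\le\log_2n$ for $n\ge4$.

Let $F_\ell(m)=\frac12\big(k\ell^2+(m-k\ell)^2\big)$, where $k=\lfloor m/\ell\rfloor$. Thus $F_\ell(n)=f(\ell/n)n^2/2$.

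\begin{thm}\label{thm:general}
There is an absolute constant $C$ such that the following holds. Let $\lambda$ be admissible, and let $H$ be a $(p,\lambda)$-sparse digraph on $n$ vertices. Suppose that $Cs\le\ell\le n$ and that $L$ is an integer with $CL_0\le L\le\ell$. If $H$ has no cycle of length $L$, then
\[
e(H)\le p\Big(\frac{n^2}2+F_\ell(n)\Big)+Cn\Lambda,\qquad\text{where }\ \Lambda=\lambda(n)+\int_\ell^n\frac{\lambda(x)}x\,dx .
\]
\end{thm}

Until this theorem is proved, $H$, $\ell$ and $L$ satisfy its hypotheses, and $H$ has no cycle of length $L$. Fix
\[
\beta=10^{-7},\qquad \delta=\beta^2/40,\qquad \zeta=10^{-8}\delta^2 .
\]
The last three constants to be chosen are, in this order, a small $\xi\in(0,1/2]$, the constant $C_1$ of Lemma~\ref{lem:walk}, and $C$. Implied constants do not depend on $C$. We use freely that $\ell/s$, $\ell/\sqrt n$, $L/L_0$ and $n$ are all at least $C$.

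We need some elementary facts about $F_\ell$. Let $q_1\ge q_2\ge\dots$ be numbers in $[0,\ell]$ with sum $m$, and let $q^*=(\ell,\dots,\ell,m-k\ell,0,\dots)$. The partial sums of $q^*$ dominate those of $q$, so summation by parts gives $\sum q_i(q_i^*-q_i)\ge0$. Hence
\begin{equation}\label{eq:stab}
\tfrac12\sum q_i^2\le F_\ell(m)-\tfrac12\sum(q_i^*-q_i)^2 .
\end{equation}
In particular $F_\ell$ is superadditive. Direct calculation gives
\begin{equation}\label{eq:F}
F_\ell(m)\ge \ell m/2-\ell^2/8,\qquad F_{\ell'}(m)\le F_\ell(m)+(\ell'-\ell)m\quad(\ell'\ge\ell).
\end{equation}

Define the \emph{deficiency} $\Delta(A,B)=p|A||B|-e(A,B)$, which is additive in each argument. For an integer $h$, call $(A,B)$ \emph{$h$-joined} if $e(A',B')\ge\xi ph^2$ for all disjoint $h$-element sets $A'\subseteq A$ and $B'\subseteq B$. If $|A|,|B|\le x$, sparseness gives the following.
\begin{enumerate}
\item[(D1)] $\Delta(A,B)\ge-x\lambda(x)$.
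\item[(D2)] If $A'\subseteq A$ and $B'\subseteq B$, then $\Delta(A',B')\le\Delta(A,B)+2x\lambda(x)$. The factor $2$ can be dropped if $A'=A$ or $B'=B$.
\item[(D3)] If $\Delta(A,B)+2x\lambda(x)\le ph^2/2$, then $(A,B)$ is $h$-joined.
\end{enumerate}

A \emph{contraction} of $H$ is a digraph whose vertices are disjoint paths of $H$, single vertices being allowed. It has an edge from $P$ to $P'\ne P$ when $H$ has an edge from the last vertex of $P$ to the first vertex of $P'$. Contractions are again $(p,\lambda)$-sparse, and their cycles expand to cycles of $H$.

\subsection{The regularity lemma}

We use the sparse directed regularity lemma of~\cite{DK}, in the form given in~\cite[Lemma 2.1]{BKS}. The \emph{$p$-density} of $(A,B)$ is $e(A,B)/(p|A||B|)$.

\begin{lem}\label{lem:DK}
For all $\eps>0$ and $k_0$ there are $\eta_0>0$ and $K$ with the following property. Suppose that in a digraph on $m\ge K$ vertices every pair of sets of size at least $\eta_0m$ has $p$-density at most $2$. Then the vertex set has a partition $V_0,V_1,\dots,V_k$ with $k_0\le k\le K$, $|V_0|\le\eps m$ and $|V_1|=\dots=|V_k|=t$, in which all but $\eps\binom k2$ pairs $\{V_i,V_j\}$, $1\le i<j\le k$, are regular. Here regular means that, in each direction, passing to subsets of size at least $\eps t$ changes the $p$-density by less than $\eps$.
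\end{lem}

\begin{cor}\label{cor:reg}
For each $0<\eps<1/10$ there is $K(\eps)$ such that the following holds, provided $\xi\le\eps/10$ and $C$ is large. Every set $U$ of $m\ge\ell$ vertices contains disjoint clusters $V_1,\dots,V_k$ of a common size $t$, with $1/\eps\le k\le K(\eps)$ and $kt\ge(1-\eps)m$. Moreover, there is a digraph $R$ on $[k]$ such that
\begin{itemize}
\item for each arc $ij$ of $R$, the pair $(V_i,V_j)$ is $\lceil\eps t\rceil$-joined and $e(V_i,V_j)\le(1+\eps)pt^2$;
\item all but $\eps pm^2$ edges of $H[U]$ go from $V_i$ to $V_j$ for some arc $ij$ of $R$.
\end{itemize}
\end{cor}

\begin{proof}
Since $m\ge Cs$, Lemma~\ref{lem:DK} applies to $H[U]$ with parameter $\eps/10$ and $k_0=\lceil10/\eps\rceil$. Let the arcs of $R$ be the regular ordered pairs of $p$-density at least $\eps/5$. The first property follows, since $t\ge s/\eps$. Any other edge meets $V_0$, lies inside a cluster, or belongs to an irregular or a low density pair. By sparseness there are at most $0.7\eps pm^2+3m\lambda(n)\le\eps pm^2$ such edges.
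\end{proof}

\subsection{From walks to paths}

The next two lemmas hold in $H$ and in all its contractions.

\begin{lem}\label{lem:dfs}
Let $W_0,\dots,W_k$ be vertex sets, any two of them equal or disjoint, such that each $(W_j,W_{j+1})$ is $h$-joined. Suppose that each set $W$ in the sequence occurs at most $|W|-4h$ times and is immediately followed by at most three different sets. Then there is a path $x_0\dots x_k$ with $x_j\in W_j$.
\end{lem}

\begin{proof}
Maintain a path $x_0\dots x_j$ with $x_i\in W_i$, and a set $D(W,W')\subseteq W$ of discarded vertices for each consecutive pair $(W,W')$. A vertex is \emph{free} if it is neither on the path nor discarded. If the path is empty, start it at a free vertex of $W_0$. If $j<k$, extend it to a free out-neighbour of $x_j$ in $W_{j+1}$ if there is one, and otherwise move $x_j$ to $D(W_j,W_{j+1})$.

While all the sets $D(W,W')$ have size at most $h$, every $W$ has at least $h$ free vertices. No edge goes from $D(W,W')$ to a free vertex of $W'$, so no $D(W,W')$ ever reaches size $h$. Each vertex enters the path at most once. Hence the process ends, and it can only end with $j=k$.
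\end{proof}

\begin{lem}\label{lem:walk}
There is $C_1=C_1(\xi)$ with the following property. Let $h\ge s$, and let $R$ be a digraph, possibly with loops, whose in- and out-degrees are at most $2$. Let $V_i$, $i\in V(R)$, be disjoint sets of size at least $70h$, with $(V_i,V_j)$ $h$-joined for each arc $ij$. Then there are \emph{cores} $V_i'\subseteq V_i$ of size $|V_i|-8h$ such that the following holds.

Let $i_0\dots i_k$ be a walk in $R$ with $k\ge C_1L_0$ that visits each $i$ at most $|V_i|-70h$ times. Then for all $u\in V'_{i_0}$ and $v\in V'_{i_k}$ there is a path (a cycle, if $u=v$) $u=x_0,\dots,x_k=v$ with $x_j\in V'_{i_j}$.
\end{lem}

\begin{proof}
Fix disjoint $O_i,I_i\subseteq V_i$ of size $26h$. For each arc $ij$ apply the following rules as long as possible, counting only undeleted vertices:
\begin{enumerate}
\item[(a)] delete a vertex of $V_i$ with fewer than $\xi ph$ out-neighbours in $O_j$;
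\item[(b)] delete a set $A\subseteq V_i$ with $|A|\le h$ and fewer than $8|A|$ out-neighbours in $O_j$.
\end{enumerate}
Apply also the two symmetric rules, for in-neighbours in $I_i$ of vertices of $V_j$. Each cluster is subject to at most eight rules.

Suppose some rule deletes $h$ vertices in total, and consider the first such moment. By symmetry the rule is (a) or (b) for an arc $ij$. Each cluster has lost fewer than $9h$ vertices, so more than $17h$ vertices of $O_j$ remain. Under rule (a), $h$ vertices send fewer than $\xi ph^2$ edges to these. Under rule (b), the vertices deleted by the rule have fewer than $16h$ out-neighbours among these. Both contradict joinedness. So each cluster loses fewer than $8h$ vertices. Delete further vertices outside $O_i\cup I_i$ to make the loss exactly $8h$, and let $V_i'$ be what remains.

Let $ij$ be an arc, let $A\subseteq V_i'$ with $1\le|A|\le h$, and let $N(A)$ be the out-neighbourhood of $A$ in $O_j\cap V_j'$. Then $x=|N(A)|\ge8|A|$. If $x\le\xi h/2$, then sparseness gives $\xi ph|A|\le p|A|x+x\lambda(h)$. Since $ph/\lambda(h)\ge ps/\lambda(s)=\theta$, in this case we also have $x\ge\xi\theta|A|/2$.

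Now grow disjoint levels $A_0=\{u\},A_1,\dots$ along the walk, avoiding $v$ after level $0$. While $|A_j|<h$, choose $A_{j+1}\subseteq N(A_j)$ of size $\min\{h,\lfloor|N(A_j)|/2\rfloor\}$. This is possible because the levels so far, together with $v$, have at most $\frac73|A_j|$ vertices. Once $|A_j|=h$, they have at most $3h$ vertices, and we choose a last level $A\subseteq N(A_j)$ of size $5h$. Until they reach $h$, the sizes grow by a factor of at least $4$, and by a factor of at least $\xi\theta/5$ while $|N(A_j)|\le\xi h/2$. So there are $O_\xi(L_0)$ levels, which is fewer than $C_1L_0/2$ for suitable $C_1$. In the same way grow levels backwards from $v$ inside the sets $I_i$, avoiding $u$, and ending with a set $B$ of size $5h$.

The sets $M_i=V_i'\setminus(O_i\cup I_i\cup\{u,v\})$ have size at least $|V_i|-62h$. By Lemma~\ref{lem:dfs} there is a path from $A$ to $B$ that follows the middle of the walk through the sets $M_i$. Extend it through the levels to $u$ and $v$.
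\end{proof}

\begin{cor}\label{cor:chord}
Let $R$ be as in Corollary~\ref{cor:reg}, and let $h=\lceil\eps t\rceil$. If $q\ge2$ and $L\le q(t-70h-1)$, then $R$ has no cycle of length $q+1$ with a chord that skips one vertex.
\end{cor}

\begin{proof}
Suppose it has one. Then $q^2\le K(\eps)^2\le L$. Go around the cycle $\lfloor L/q\rfloor$ times, using the chord in all but $L\bmod q$ of the rounds. This closed walk has length $L$, so Lemma~\ref{lem:walk} gives a cycle of length $L$ in $H$.
\end{proof}

\section{Proof of Theorems~\ref{thm:pseudo} and~\ref{thm:random}}\label{sec:proof}

For a set $U$, and for disjoint sets $X,Y$, define
\[
\varphi(U)=e(U,U)-p|U|^2/2,\qquad \varphi(X,Y)=e(X,Y)+e(Y,X)-p|X||Y| .
\]
Then $\varphi(X\cup Y)=\varphi(X)+\varphi(Y)+\varphi(X,Y)$. Our goal is $\varphi(V(H))\le pF_\ell(n)+O(n\Lambda)$.

Call $U$ \emph{linked} if, for all disjoint $X,Y\subseteq U$ of size at least $\delta\ell/4$, there are at least $2\sqrt{|U|}$ disjoint paths from $Y$ to $X$ in $H[U]$. We bound $\varphi(U)$ for linked sets in three ranges of $|U|$, and then decompose $H$ into linked sets.

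\subsection{Sets of size close to $\ell$}

\begin{lem}\label{lem:near}
If $|U|=m\le(1+\delta)\ell$, then $\varphi(U)\le pF_\ell(m)+O(m\lambda(n))$.
\end{lem}

\begin{proof}
Write $\lambda=\lambda(n)$. For $m\le\ell$ the claim is (D1). So let $m=\ell+z$ with $0<z\le\delta\ell$. We must show that $\Delta(U,U)\ge p\ell z-O(\lambda m)$, and we may assume $\Delta(U,U)\le p\ell z$.

Let $Y^+$ and $Y^-$ be the sets of vertices whose out-degree, respectively in-degree, in $H[U]$ is less than $(1-\beta)pm$. By (D2), $\beta pm|Y^\pm|\le p\ell z+\lambda m\le2\delta pm^2$. So $Y=Y^+\cup Y^-$ has at most $\beta m/10$ vertices. Put $Q=U\setminus Y$.

An \emph{ear} is a path $uyv$ with $u,v\in Q$ and $y\in Y$. Take a maximal family of disjoint ears. Let $Y_1$ be the set of their centres, let $Y_0=Y\setminus Y_1$ and $y_i=|Y_i|$, and let $Q_0$ be the set of unused vertices of $Q$. Thus $|Q_0|=m-y_0-3y_1$. By maximality we can partition $Y_0=Y_0'\cup Y_0''$ so that vertices of $Y_0'$ have no in-neighbour in $Q_0$, and vertices of $Y_0''$ have at most one out-neighbour in $Q_0$. Therefore
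\begin{align*}
\Delta(Q_0,Y_0')+\Delta(Y_0'',Q_0)&\ge py_0(m-y_0-3y_1)-m,\\
\Delta(Y_1\cap Y^+,Q)+\Delta(Q,Y_1\setminus Y^+)&\ge py_1(\beta m-|Y|).
\end{align*}
These four rectangles are disjoint, and the rest of $U\times U$ splits into boundedly many rectangles. As $3y_0+|Y|\le\beta m$, (D1) gives
\[
\Delta(U,U)\ge py_0(m-y_0)-O(\lambda m).
\]
It now suffices to prove that $y_0\ge z-O(s)$.

Put $h=\lceil s/\beta\rceil$ and $a=100h$. By (D2), for $A\subseteq Q$ with $|A|\ge h$ and any $B\subseteq U$,
\begin{equation}\label{eq:star}
\Delta(A,B),\ \Delta(B,A)\le\beta pm|A|+\lambda m\le2\beta pm|A|.
\end{equation}
Let $J$ be the contraction whose vertices are the chosen ears and the vertices of $Q_0$. Ears begin and end in $Q$, so \eqref{eq:star} holds for all disjoint $A,B\subseteq V(J)$ with $|A|\ge h$. This has the following consequence.
\begin{quote}
$(*)$ Let $A,B\subseteq V(J)$ be disjoint, with $|A|=a$ and $|B|\ge m/2$, and order $B$ cyclically. Then $B$ has an interval $I$ of size $a$ such that $(A,I)$ and $(I,A)$ are $h$-joined.
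\end{quote}
Indeed, by averaging, some $I$ has $\Delta(A,I)+\Delta(I,A)\le8\beta pa^2$. Since $8\beta pa^2+3\lambda a\le ph^2/2$, (D1) and (D3) give $(*)$.

Use $(*)$ to choose disjoint $A_1,A_2\subseteq Q_0$ of size $a$ that are $h$-joined in both directions. Let $A_1',A_2'$ be their cores from Lemma~\ref{lem:walk}, and let $k$ be the least odd integer with $k\ge C_1L_0$. Every vertex of $A_1'$ is joined to every vertex of $A_2'$ by a path of length $k$ inside $A_1\cup A_2$.

Let $J'=J-A_1-A_2$, which has at least $0.9m$ vertices. By \eqref{eq:star}, $V(J')$ is $\lceil4\beta m\rceil$-joined to itself. So by Lemma~\ref{lem:walk}, applied to a loop, a longest cycle $S$ of $J'$ has at least $m/2$ vertices.

Suppose that $S$ misses a set $A$ of $a$ vertices of $J'$. Take an interval $I$ of $S$ as in $(*)$, and cut it into consecutive intervals $I_1,I_2,I_3$ of sizes $5h,90h,5h$. Apply Lemma~\ref{lem:dfs} to $I_1,A,I_2,A,\dots,I_2,A,I_3$, with $I_2$ occurring $60h$ times. We get a path from $I_1$ to $I_3$ with more than $120h$ internal vertices, all in $A\cup I_2$. Substituting it for the part of $I$ between its ends lengthens $S$, a contradiction.

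Thus $S$ expands to a cycle $S'$ of $H$ that avoids $A_1\cup A_2$ and has at least $m-y_0-5a$ vertices. By \eqref{eq:star}, at most $2\beta m$ vertices of $U$ have no out-neighbour in $A_1'$, and at most $2\beta m$ have no in-neighbour in $A_2'$. If $|S'|\ge\ell$, then some subpath of $S'$ with $L-k-1$ vertices starts at an out-neighbour of $A_2'$ and ends at an in-neighbour of $A_1'$. It closes to a cycle of length $L$, which is impossible. Hence $m-y_0-5a<\ell$, that is, $y_0>z-5a$.
\end{proof}

\subsection{Sets of size $O(\ell)$}

Call $Q$ \emph{dense} if $\Delta(Q,Q)\le\zeta p|Q|^2$.

\begin{lem}\label{lem:two}
A linked set contains no two disjoint dense sets of sizes $q_1\ge q_2\ge\delta\ell/2$ with $q_1+q_2\ge(1+\delta/2)\ell$.
\end{lem}

\begin{proof}
Suppose $Q_1,Q_2$ are such sets inside a linked set of size $m$. By (D3), $Q_i$ is $\lceil3\sqrt\zeta\,q_i\rceil$-joined to itself. Lemma~\ref{lem:walk} gives a core $Q_i'$ of size at least $q_i/2$, inside which any two vertices are joined by paths of all lengths between $C_1L_0$ and $(1-\delta/10)q_i$. The core also contains cycles of all these lengths. Hence $L>(1-\delta/10)q_1\ge\ell/4$.

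Among $2\sqrt m$ disjoint paths from $Q_1'$ to $Q_2'$, one path $P_1$ has at most $\sqrt m/2$ vertices. At least $\sqrt m$ disjoint paths from $Q_2'$ to $Q_1'$ avoid $P_1$, and one of them, $P_2$, has at most $\sqrt m$ vertices. Passing to subpaths, we may assume that the interiors of $P_1$ and $P_2$ avoid both cores. Joining their ends inside the cores gives cycles of all lengths from $O(\sqrt n)$ to $(1-\delta/10)(q_1+q_2)\ge\ell$. One of these has length $L$, a contradiction.
\end{proof}

\begin{lem}\label{lem:medium}
Fix $K\ge2$, and let $\xi$ be small and $C$ large in terms of $K$. If $U$ is a subset of a linked set and $(1+\delta)\ell\le m=|U|\le K\ell$, then
\[
\varphi(U)\le pF_\ell(m)\qquad\text{and}\qquad \varphi(U)\le p\big((1-\zeta)\ell m/2+\ell^2\big).
\]
\end{lem}

\begin{proof}
Put $\eps=\zeta\delta^2/(4K+8)$ and $\ell'=(1+\eps)\ell$. Apply Corollary~\ref{cor:reg} with $\eps'=\eps/(1000K^2)$, and let $q=\lfloor\ell'/t\rfloor$. Since $t\le\eps\ell/1000$, we have $q(t-70\lceil\eps't\rceil-1)\ge\ell$.

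Repeatedly remove from $R$ a longest cycle among those of length at most $q$. When no such cycle is left, remove the remaining vertices one at a time. This partitions $[k]$ into classes.

We claim that there are at most $|S|$ arcs between a class $S$ and a vertex $j$ removed later. For singletons this holds because no $2$-cycle was left. If $S$ is a cycle and there are more arcs, then $j$ can be inserted between two consecutive vertices of $S$. This contradicts the choice of $S$ if $|S|<q$, and contradicts Corollary~\ref{cor:chord} if $|S|=q$.

Partition $U$ into the unions of clusters given by the classes, together with the set of vertices lying in no cluster. Call the parts $U_i$, with sizes $\ell'\ge q_1\ge q_2\ge\dots$. By the claim, $\sum_{i<j}\varphi(U_i,U_j)\le2\eps'pm^2\le\eps p\ell^2$. Using (D1) and $m\lambda(n)\le\eps p\ell^2$, we obtain
\begin{equation}\label{eq:parts}
\varphi(U)/p\le\tfrac12\sum_i q_i^2-\zeta\sum_{U_i\text{ not dense}}q_i^2+2\eps\ell^2 .
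\end{equation}

Apply \eqref{eq:stab} with $\ell'$ in place of $\ell$. If $|q_i-q_i^*|\ge\delta\ell/5$ for $i=1$ or $i=2$, we save $\delta^2\ell^2/50$. Otherwise $q_2\ge\delta\ell/2$ and $q_1+q_2\ge(1+\delta/2)\ell$, so $U_1$ or $U_2$ is not dense by Lemma~\ref{lem:two}. In both cases \eqref{eq:parts} and \eqref{eq:F} give
\[
\varphi(U)/p\le F_{\ell'}(m)-\zeta\delta^2\ell^2/4+2\eps\ell^2\le F_\ell(m).
\]

For the second bound, Lemma~\ref{lem:two} shows that at most one dense part has size at least $0.6\ell$. Every other part contributes at most $(1/2-\zeta)\ell'q_i\le(1-\zeta)\ell q_i/2$ to \eqref{eq:parts}. Since $\ell'^2/2+2\eps\ell^2\le\ell^2$, the bound follows.
\end{proof}

\subsection{Large sets}

When $|U|$ is much larger than $\ell$, the surplus $\varphi(U)$ may be too small for the regularity lemma to detect. We show instead that $U$ can be split. For $|U|=m$ put
\[
T=100/\beta,\qquad \sigma=\lambda(m)/p,\qquad \kappa=5T\sqrt{\sigma m}+\ell^{2/3}m^{1/3}.
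\]
As $\sigma\le\ell$, we have $\kappa/m\le5T(\ell/m)^{1/2}+(\ell/m)^{2/3}$. Also $\kappa\ge\ell$ when $m\ge\ell$.

\begin{lem}\label{lem:split}
There are absolute constants $\eta>0$ and $K_0$ with the following property. Suppose that $|U|=m\ge K_0\ell$, and that every vertex of $H[U]$ has total degree at least $p(m-1)$. Then there is a partition $U=X\cup Z\cup Y$ with $|X|,|Y|\ge\eta m$, $|Z|\le\kappa$ and $\varphi(X,Y)\le4p\kappa^2$.
\end{lem}

The main step is the following claim, which improves a given cut. In its proof and in the proof of the lemma we write $\lambda=\lambda(m)=p\sigma$.

\begin{clm}\label{clm:round}
Let $U$ be as in Lemma~\ref{lem:split}, and let $U=X\cup Z\cup Y$ be a partition with $\varphi(X,Y)>0$ and $e(Y,X)=pb^2$, where $b>\kappa$. Put $N_0=\lceil\sigma m/b+\ell\rceil$, and suppose $|Z|+5T^2N_0\le\kappa$. Then there is a partition $U=X'\cup Z'\cup Y'$ with
\[
e(Y',X')\le pb^2/4,\qquad |Z'|\le|Z|+5T^2N_0,\qquad |X\setminus X'|,\ |Y\setminus Y'|\le14b/\beta .
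\]
\end{clm}

\begin{proof}
The hypotheses give $\Delta(X,Y)<pb^2$ and $\lambda m\le pb^2/(25T^2)$. Put $N=4TN_0$. We try to choose $N$ disjoint paths greedily. Each will have between $3$ and $T+1$ vertices, with its first vertex in $Y$ and its last two vertices in $X$. At any stage, let $S$ be the set of first vertices of the paths chosen so far, $E$ the set of their last two vertices, and $W$ the set of all their vertices. Thus $|W|\le5T^2N_0\le b$.

Call $x\in X$ \emph{bad} if $\Delta(x,Y)>pb$ or $\Delta(x,S)>\beta pN$. Call $y\in Y$ \emph{bad} if $\Delta(X,y)>pb$ or $\Delta(E,y)>\beta pN$. We only add to $S$ and $E$ vertices that are not bad at that moment. Each new path then increases $\Delta(E,S)$ by at most $3\beta pN+2p$. So at all times
\[
\Delta(X,S)\le pbN,\qquad\Delta(E,Y)\le2pbN,\qquad\Delta(E,S)\le4\beta pN^2 .
\]
By (D2) and $\lambda m\le\min\{pb^2,pbN\}$, there are at most $2b+2b/\beta$ bad vertices in $X$, and at most $2b+3b/\beta$ in $Y$.

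Let $X_0$ be the set of vertices of $X$ that are bad or lie in $W$, so $|X_0|\le3b/\beta$. Let $A$ be the set of vertices of $X$ with at most $T$ out-neighbours in $X\setminus X_0$. Then
\begin{align*}
e(A,A)\le e(A,X)&\le p|A||X_0|+(T+1)\lambda m,\\
e(A,Y\cup Z)&\le p|A|(|Y|+|Z|)+\lambda m,\\
e\big((X\setminus A)\cup Z,A\big)&\le p|A|(|X|-|A|+|Z|)+\lambda m,
\end{align*}
and $e(Y,A)\le pb^2$. Summing the total degrees over $A$ gives
\[
|A|(m-1)\le|A|\big(m-|A|+|Z|+2|X_0|\big)+2b^2 .
\]
Hence $|A|\le1+|Z|+2|X_0|+2b\le7b/\beta$. Let $B$ consist of $A$ and all bad vertices, so that $|B|\le13b/\beta$.

Look in $H[(X\cup Y)\setminus W]$ for a path with at most $T$ vertices from $Y\setminus B$ to $X\setminus B$. If there is one, its last vertex is not in $A$. So we can extend it by one vertex of $X\setminus X_0$ and add it to our family.

\medskip
\emph{Suppose that at some stage there is no such path.} Let $Y_j$ be the set of vertices at distance $j$ from $Y_0=Y\setminus(B\cup W)$ in $H[(X\cup Y)\setminus W]$. Then $Y_1,\dots,Y_{T-1}\subseteq B$. So some $1\le j\le T-2$ has $|Y_j|+|Y_{j+1}|\le2|B|/(T-2)\le b/2$. Put $Y'=Y_0\cup\dots\cup Y_j$ and $Z'=Z\cup W$, and let $X'$ be the rest of $U$. Then
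\[
e(Y',X')=e(Y_j,Y_{j+1})\le pb^2/16+\lambda m\le pb^2/4 .
\]
Both $X\setminus X'$ and $Y\setminus Y'$ lie in $B\cup W$, so this partition is as required.

\medskip
\emph{Suppose instead that we find all $N$ paths.} They have fewer than $T$ different lengths. So we can form $T$ disjoint blocks, each consisting of $2N_0$ paths of equal length. Let $S_i\subseteq S$ and $E_i\subseteq E$ be the vertices belonging to block $i$. By (D1) and (D2),
\[
\sum_{i\ne j}\Delta(E_i,S_j)\le4\beta pN^2+5N\lambda\le5\beta pN^2 .
\]
As $\binom T2\ge T^2/3$, some $i\ne j$ satisfy $\Delta(E_i,S_j)+\Delta(E_j,S_i)\le240\beta pN_0^2$. Put $h=\lceil N_0/100\rceil$. Then $240\beta pN_0^2+12N_0\lambda\le ph^2/2$, so by (D1) and (D3) both $(E_i,S_j)$ and $(E_j,S_i)$ are $h$-joined.

Let $\mathcal A$ be block $i$, and let $\mathcal B$ be half of block $j$. Let $\mathcal B'$ be the other half, with the last vertex of each path removed. In the contraction on $\mathcal A\cup\mathcal B\cup\mathcal B'$, the set $\mathcal A$ is $h$-joined in both directions to $\mathcal B$ and to $\mathcal B'$. A round trip from $\mathcal A$ through $\mathcal B'$ uses $q$ vertices of $H$, for some $5\le q\le2T+1$, and a round trip through $\mathcal B$ uses $q+1$.

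Take a closed walk of $\lfloor L/q\rfloor$ round trips, exactly $L\bmod q$ of them through $\mathcal B$. Since $L\ge CL_0$, the number of round trips is at least $\max\{q,C_1L_0\}$. It is also at most $\ell/5\le N_0-70h-1$. So Lemma~\ref{lem:walk} gives a cycle of length $L$ in $H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Apply Corollary~\ref{cor:reg} with $\eps=(10^{-4}\beta)^4$. Put $\eta=\min\{1/20,1/(2K(\eps))\}$, so that $t\ge\eta m$. If $K_0$ is large, then $L\le t/4$.

\medskip
\emph{Case 1: $R$ has a $2$-cycle, say on $V_1,V_2$.} Lemma~\ref{lem:walk} gives cores $V_1',V_2'$ of the same size, which is at least $t/2$. It also shows that $L$ is odd. Put $X=V_1'\cup V_2'$, $Y=U\setminus X$ and $Z=\emptyset$.

For $\{i,j\}=\{1,2\}$, every vertex of $V_j'$ is joined to every vertex of $V_i'$ by a path of length $L-2$ inside $X$. Hence no vertex of $Y$ has both an in-neighbour in $V_i'$ and an out-neighbour in $V_j'$. It follows that $e(V_i',Y)+e(Y,V_j')\le p|V_1'||Y|+2\lambda m$. Adding the two such inequalities gives $\varphi(X,Y)\le4\lambda m\le4p\kappa^2$.

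\medskip
\emph{Case 2: $R$ has no $2$-cycle.} Since $H[U]$ has at least $pm(m-1)/2$ edges, $R$ has at least $(1/2-3\eps)k^2$ arcs. So any $a$ vertices of $R$ span at least $a^2/2-3\eps k^2$ arcs. In particular, independent sets have size at most $3\sqrt\eps k$. Moreover, fewer than $k/4$ vertices have out-degree below $k/10$, and the same holds for in-degrees. At most $k/2$ vertices are non-adjacent to more than $12\eps k$ vertices. So there is a vertex $v$ with none of these three defects.

Let $Y$ be the union of the clusters in $N_R^+(v)$, and put $X=U\setminus Y$ and $Z=\emptyset$. Then $|X|,|Y|\ge m/11$. For $y\in N_R^+(v)$, the set $N_R^+(y)\cap N_R^-(v)$ is independent. Indeed, an arc $xx'$ inside it would give the cycle $vyxx'$ with the chord $yx'$, contrary to Corollary~\ref{cor:chord}. Consequently
\[
e(Y,X)\le\eps pm^2+(1+\eps)(3\sqrt\eps+12\eps)pm^2\le4\sqrt\eps\,pm^2 .
\]

Starting from this partition, apply Claim~\ref{clm:round} as long as $b>\kappa$ and $\varphi(X,Y)>0$. Initially $b\le2\cdot10^{-4}\beta m$, and $b$ is at least halved in each round. So the sum of $5T^2N_0$ over the rounds up to and including any given one is at most
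\[
5T^2\Big(\frac{2\sigma m}{\kappa}+2\ell\big(1+\log_2(m/\ell)\big)\Big).
\]
This is at most $\kappa$ if $K_0$ is large. Hence the hypothesis of the claim on $Z$ always holds, and at the end $|Z|\le\kappa$. Each of $X$ and $Y$ loses at most $56\cdot10^{-4}m$ vertices in total, so both end with at least $m/20$. When we stop, either $\varphi(X,Y)\le0$, or $\varphi(X,Y)=e(Y,X)-\Delta(X,Y)\le p\kappa^2+\lambda m\le4p\kappa^2$.
\end{proof}

\begin{lem}\label{lem:large}
Every linked set $U_0$ satisfies $\varphi(U_0)\le pF_\ell(|U_0|)+O(|U_0|\Lambda)$.
\end{lem}

\begin{proof}
Put $K_1=(4/\zeta)^4$ and $K_3=500T^2/\eta$, and let $K_2$ be a sufficiently large absolute constant. We use Lemma~\ref{lem:medium} with $K=K_2$. For $|U_0|\le K_2\ell$ the result follows from that lemma and Lemma~\ref{lem:near}. For larger sets define
\[
g(m)=\int_\ell^m\frac{\lambda(x)}x\,dx,\qquad \Phi(m)=p\Big(\frac{\ell m}2-\ell^{5/4}m^{3/4}\Big)+K_3\,m\,g(m).
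\]
By \eqref{eq:F}, it suffices to show that $\varphi(U)\le\Phi(|U|)$ for every $U\subseteq U_0$ with $|U|\ge K_1\ell$.

For $|U|\le K_2\ell$ this follows from the second bound of Lemma~\ref{lem:medium} and the choice of $K_1$. So a smallest counterexample $U$ has size $m>K_2\ell$. The function $\Phi$ is increasing for $m\ge16\ell$, so $\varphi(U)>\varphi(U\setminus\{v\})$ for every $v\in U$. This says that every vertex of $H[U]$ has total degree greater than $p(m-1/2)$.

Take $X,Z,Y$ from Lemma~\ref{lem:split}, and put $m_1=|X\cup Z|$ and $m_2=|Y\cup Z|$. Then $K_1\ell\le\eta m\le m_i\le(1-\eta)m$ and $m\le m_1+m_2\le m+\kappa$. By minimality,
\[
\varphi(U)=\varphi(X\cup Z)+\varphi(Y\cup Z)-\varphi(Z)+\varphi(X,Y)\le\Phi(m_1)+\Phi(m_2)+\tfrac92p\kappa^2 .
\]
We compare the terms of $\Phi$ one at a time. First, $\ell(m_1+m_2)/2\le\ell m/2+\kappa^2/2$. Second,
\[
m_1^{3/4}+m_2^{3/4}\ge m\big((1-\eta)m\big)^{-1/4}\ge(1+\eta/4)m^{3/4}.
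\]
Third, admissibility gives $g((1-\eta)m)\le g(m)-\eta\lambda(m)$. Also $\kappa g(m)\le\kappa\lambda(m)\log(m/\ell)\le\eta m\lambda(m)/2$, since $K_2$ is large. Hence
\[
m_1g(m_1)+m_2g(m_2)\le mg(m)-\eta m\lambda(m)/2 .
\]
Altogether,
\[
\varphi(U)-\Phi(m)\le5p\kappa^2-\tfrac\eta4p\ell^{5/4}m^{3/4}-250T^2m\lambda(m).
\]
But $5p\kappa^2\le250T^2m\lambda(m)+10p\ell^{4/3}m^{2/3}$. So the right side is negative once $K_2>(40/\eta)^{12}$, a contradiction.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\Lambda'$ be the sum of $\lambda(n/2^i)$ over all $i\ge0$ with $n/2^i\ge\delta\ell/8$. Comparison with the integral shows that $\Lambda'=O(\Lambda)$.

We refine an ordered partition of $V(H)$, starting with a single part. Suppose a part $U$ is not linked. By Menger's theorem there is a partition $U=X\cup Z\cup Y$ with no edge from $Y$ to $X$, with $|Z|<2\sqrt{|U|}$, and with $|X|,|Y|\ge\delta\ell/8\ge|Z|$. Add $Z$ to the larger of $X$ and $Y$, and replace $U$ by the two resulting sets, with the one containing $X$ first.

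The new backward edges run between $Z$ and the smaller side. If that side has $y$ vertices, there are at most $p|Z|y+y\lambda(y)\le3y\lambda(|U|)$ of them. Charge $3\lambda(|U|)$ to each vertex of the smaller side. The part containing a vertex is at least halved whenever that vertex is charged. So we finish with linked parts $U_1,\dots,U_k$, each of size at least $\delta\ell/8$, such that
\[
\sum_{i<j}e(U_j,U_i)\le3n\Lambda'.
\]

Next consider a run of consecutive parts with $m$ vertices in total. Choose a part $U_j$ in it such that the union $A$ of the earlier parts and the union $B$ of the later parts each have at most $m/2$ vertices. By (D1), $\Delta(A,U_j\cup B)+\Delta(U_j,B)\ge-2m\lambda(m)$. Recursing on $A$ and $B$ gives
\[
\sum_{i<j}\Delta(U_i,U_j)\ge-2n\Lambda'.
\]
Finally, $\varphi(U_i,U_j)=e(U_j,U_i)-\Delta(U_i,U_j)$. By Lemma~\ref{lem:large} and the superadditivity of $F_\ell$,
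\[
\varphi(V(H))\le\sum_i\varphi(U_i)+5n\Lambda'\le pF_\ell(n)+O(n\Lambda).\qedhere
\]
\end{proof}

For random digraphs we need the fact that small sets have smaller fluctuations.

\begin{lem}\label{lem:conc}
There is an absolute constant $C_2\ge1$ such that the following holds. Let $d=np\ge1$ and $\lambda(x)=C_2\big(\sqrt d\,(x/n)^{1/3}+d^{1/6}\big)$. Suppose that edges appear independently, each with probability at most $2p$. Then with high probability $|e(A,B)-\E e(A,B)|\le x\lambda(x)$ whenever $|A|,|B|\le x$.
\end{lem}

\begin{proof}
It is enough to consider integers $x$. Put $y=x/n$ and $u=x\lambda(x)$. There are at most $(e/y)^{2x}$ pairs $(A,B)$, and each has $\E e(A,B)\le2px^2=2dyx$. We show that each pair fails with probability at most $2(y/e)^{4x}$. This suffices, since $\sum_x(x/en)^{2x}=o(1)$.

If $y\ge1/d$, Bernstein's inequality bounds the failure probability by $2\exp(-\min\{u^2/(8px^2),u/2\})$. Here $u^2/(px^2)\ge C_2^2xy^{-1/3}$ and $u\ge C_2xy^{-1/6}$, which is enough for large $C_2$.

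If $y<1/d$, only the upper tail can occur. Its probability is at most $(2edy/\lambda(x))^{u}\le\big((dy)^4e^{-\lambda(x)}\big)^x\le(y/e)^{4x}$, because $\lambda(x)\ge\max\{2e^2,4\log(ed)\}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:pseudo} and~\ref{thm:random}]
Let $C$ be the constant of Theorem~\ref{thm:general}, let $H$ be $(p,\lambda)$-sparse, and put $\ell^*=\max\{\ell,\lceil Cs\rceil\}$. If $\ell^*>n$, then $e(H)\le pn^2+n\lambda(n)=O(n\lambda(n))$, and both theorems will hold trivially. Otherwise \eqref{eq:F} gives $pF_{\ell^*}(n)\le pF_\ell(n)+O(n\lambda(n))$. We apply Theorem~\ref{thm:general} with $\ell^*$, for each $L$ between $CL_0$ and $\ell^*$. This range includes $L=\ell^*\ge\ell$, since $s\ge\sqrt n\ge L_0$. It remains to identify $\lambda$, $L_0$ and $\Lambda$.

Let $G$ be upper $(p,r)$-pseudorandom. Averaging over subsets of the larger set shows that $e(A,B)\le p|A||B|+\mu pn\max\{|A|,|B|\}$ for disjoint $A,B$. For arbitrary $A,B$ we have $e(A,B)=4\,\E\,e(A\cap S,B\setminus S)$, where $S$ is a uniformly random set of vertices. So every subgraph of $G$ is $(p,\lambda)$-sparse for the constant function $\lambda=4\mu pn$, which is admissible as $r\ge1$ and $\mu\le1$. Here $s=4\mu n$, $L_0=\log_2n$ and $\Lambda=4\mu pn(1+\log(n/\ell^*))$. Theorem~\ref{thm:pseudo} follows.

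With high probability, every subgraph of $D(n,p)$ is $(p,\lambda)$-sparse for the admissible function of Lemma~\ref{lem:conc}. Here $s=\Theta(n/\sqrt d)$ and $\theta=\Omega(d^{1/6})$, so $L_0=O(\log n/\log(2d))$. Moreover $\Lambda=O(\sqrt d+d^{1/6}\log(2d))=O(\sqrt d)$. Theorem~\ref{thm:random} follows.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Both constructions intersect the host with a copy of $\Gamma_\ell$. By \eqref{eq:F}, $e(\Gamma_\ell)\ge\frac{1+f(x)}2n^2-2n$, and $pn$ is negligible compared with the gains claimed in Proposition~\ref{prop:lower}. In (i) we adapt the copy to the host; for the order $n^{3/2}$ in the case of acyclic subgraphs of tournaments, see Spencer~\cite{Sp} and de la Vega~\cite{dlV}. In (ii) we bias the host by the Hilbert kernel, the standard example showing that triangular truncation of a matrix can cost a logarithm~\cite{KP}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}(i)]
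Some boundary between intervals of $\Gamma_\ell$ has at least $\eps n/2$ vertices before it and at least $\eps n$ after it. Put $k=\lfloor\eps n/2\rfloor$, pair $i$ with $i'=n+1-i$ for $i\le k$, and let $W$ be the set of unpaired vertices. At least $k$ vertices $z\in W$ lie after the boundary. For each of them, $zi'$ is an edge of $\Gamma_\ell$ and $zi$ is not.

Let $X_i$ count the edges of $G=D(n,p)$ between $\{i,i'\}$ and $W$ that lie in $\Gamma_\ell$. Let $X_i'$ be the same count after $i$ and $i'$ are exchanged in $\Gamma_\ell$. The two variables have the same mean. Their difference is a sum of at least $k$ independent terms, each a difference of two independent Bernoulli$(p)$ variables. It therefore has variance $v\ge kp$ and fourth moment at most $3v^2+v$. By H\"older's inequality,
\[
\E|X_i-X_i'|\ge v/\sqrt{3v+1}=\Omega_\eps(\sqrt{np}).
\]

Exchange $i$ and $i'$ whenever $X_i'>X_i$. The edges inside $W$ and the edges among paired vertices are independent of these decisions. So the resulting copy of $\Gamma_\ell$ contains, in expectation,
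\[
p\,e(\Gamma_\ell)+\tfrac12\sum_i\E|X_i-X_i'|=p\,e(\Gamma_\ell)+\Omega_\eps(n\sqrt{np})
\]
edges of $G$. The largest number of edges in a subgraph with no cycle of length at least $\ell$ changes by at most one when an edge of $G$ is added or removed. By the Efron--Stein inequality its variance is at most $pn^2$, and Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}(ii)]
For $u,v\in[n]$ put
\[
\chi(u,v)=\frac{\mu n}{20(v-u)}\quad\text{if }|v-u|\ge\mu n,\qquad \chi(u,v)=0\quad\text{otherwise}.
\]
Form $G$ by taking each edge $uv$ independently with probability $p(1+\chi(u,v))$.

The partial sums of $\sum_{j\ge1}\sin(j\vartheta)/j$ are at most $2$ in absolute value. Hence the Toeplitz matrix $\chi$ has operator norm at most $0.4\mu n$. For disjoint $A,B$ of equal size it follows that
\[
\big|\E e(A,B)-p|A||B|\big|\le0.4\,r|A|\sqrt{pn}.
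\]
If $r\ge r_0=4C_2$, then Lemma~\ref{lem:conc} shows that with high probability $G$ is $(p,0.9r)$-pseudorandom. Also $e(G)=(1+o(\mu))pn^2$ with high probability. So $G$ is still pseudorandom with parameter $r$ if $p$ is replaced by the exact density $e(G)/n^2$.

As $\chi$ is antisymmetric, it sums to zero inside each interval of $\Gamma_\ell$. It is nonnegative on the other edges of $\Gamma_\ell$, and these include all $uv$ with $v-u\ge\ell$. Put $j_0=\max\{\ell,\lceil\mu n\rceil\}$ and $z=j_0/n$. Then $z\le1-\eps$ and $z\le2\max\{x,\mu\}$, and
\[
\E e(G\cap\Gamma_\ell)-p\,e(\Gamma_\ell)\ge\frac{p\mu n}{20}\sum_{j=j_0}^n\frac{n-j}j\ge\frac{\mu pn^2}{20}\Big(\log\frac1z-1+z\Big).
\]
The last expression is $\Omega_\eps\big(\mu pn^2\log(2/\max\{x,\mu\})\big)$. The standard deviation of $e(G\cap\Gamma_\ell)$ is $O(n\sqrt p)=o(\mu pn^2)$. So with high probability $G\cap\Gamma_\ell$ is the required subgraph.
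\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:random} and Proposition~\ref{prop:lower} give
\[
\ex\big(D(n,p),\vec C_\ell\big)=p\cdot\ex(n,\vec C_\ell)+\Theta(n\sqrt{np})
\]
with high probability, for $1/n\le p\le1/2$ and $C\log n/\log(2np)\le\ell\le(1-\eps)n$. When $p\ge n^{-1+\eps}$, this range includes all sufficiently large constant lengths. Our constants are very large, because they come from the regularity lemma, and we have not determined the coefficient of $n\sqrt{np}$. The upper bounds also hold for $\ell=(1-o(1))n$, but we do not claim that the error terms are sharp there.

In Theorem~\ref{thm:pseudo} the shortest guaranteed length is $C\log n$. It would be interesting to know whether this can be lowered to $C\log n/\log(2/\mu)$ with the same error term, in line with the undirected range in~\cite{KKM}. One may also ask for the corresponding results for other orientations of long cycles.

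\end{document}
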